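# Uniqueness and sharp approximation rates in the Kharroubi–Pham liquidation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the liquidation model of Kharroubi and Pham, price impact depends on the time since the last trade and there is no fixed fee. We prove that the value function is continuous. It is the unique viscosity solution of the quasi-variational inequality once a new boundary condition is imposed at zero lag. For convex scale-invariant impact, restricting to $N$ trades loses at most a fraction $C/N$ of the value, where $C$ depends on neither the utility function nor the initial state. A fixed fee $\varepsilon$ loses $O(\sqrt\varepsilon)$. Both orders are sharp, and an optimal strategy need not exist.

## 1. Model and results

### 1.1 The model

The price satisfies $dP=P(b\,ds+\sigma\,dW)$, where $W$ is a Brownian motion for a filtration satisfying the usual conditions. An order of $e$ shares, placed a time $\theta$ after the previous one, costs $P\,c(e,\theta)$, where $c(e,\theta)=ef(e,\theta)$. We always assume:

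* **(F1)** $f\ge0$, $f(0,\theta)=1$, and $f(\cdot,\theta)$ is nondecreasing. The function $f$ is finite and continuous on $\{e\ne0,\theta>0\}$. Also $f\le\kappa_b<1$ for $e<0$ and $f\ge\kappa_a>1$ for $e>0$.
* **(F2)** For $e>0$, $f(e,\theta)\to f(e,0)=\infty$ as $\theta\downarrow0$. For $e<0$, $f(e,0)=0$. Finally, $f(e,\theta)\to0$ when $\theta\downarrow0$ and $e/\theta\to-\infty$.
* **(U)** $U:\mathbb R_+\to\mathbb R_+$ is continuous, nondecreasing and concave, with $U(0)=0$.

Condition (F1) collects (H1f), (H3f) and (Hcf)(i) of [KP]. The purchase part of (F2) is their (H2f)(ii), read as a limit as in their Lemma 3.1. The sale part is weaker than their (H2f)(i) and (Hcf)(ii), which force $f(e,\theta)\le C\theta$ for $e<0$. The standard example, used in [KP] and [GMP], is
$$f(e,\theta)=\exp\big(\lambda|e/\theta|^\beta\operatorname{sgn}e\big)\,(\kappa_a1_{e>0}+1_{e=0}+\kappa_b1_{e<0}),\qquad \lambda,\beta,\kappa_b>0.\tag{1}$$
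It satisfies (F1) and (F2), although it violates (Hcf)(ii).

The state is $\xi=(t,x,y,p,\theta)$, recording time, cash, shares, price and lag. It lies in
$$D=[0,T]\times\mathbb R_+^2\times(0,\infty)\times\mathbb R_+.$$
An order $e$ moves it to $\Gamma(\xi,e)=(t,\,x-pc(e,\theta),\,y+e,\,p,\,0)$.

A strategy $\alpha$ consists of an a.s. finite number $\#\alpha$ of stopping times $t\le\tau_1\le\tau_2\le\dots\le T$ and $\mathcal F_{\tau_n}$-measurable orders $e_n$. It is *admissible* if the state $\xi_s=(s,X_s,Y_s,P_s,\Theta_s)$ stays in $D$. Put $\tau_0=t-\theta$, $\theta_n=\tau_n-\tau_{n-1}$ and $c_n=c(e_n,\theta_n)$. We write $X_n,Y_n,P_n$ for the values just after trade $n$. The value function is
$$v(\xi)=\sup_\alpha E\,U(X_T).$$
A trade at zero lag only gives shares away, so we may assume that all lags are positive.

For $x\ge0$ this is the value function of [KP]. Their solvency constraint then reduces to $X\ge0$, and their condition $Y_T=0$ is met by one further sale. Allowing infinitely many trades does not change $v$, by (7) below and Fatou's lemma. They also allow initial states with $x<0$. Such states cannot be reached from $D$ and are left at the first trade, and we do not treat them.

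We consider three approximations of $v$:

* $v_N$ is the value when $\#\alpha\le N$.
* $v^\varepsilon$ is the value when each trade also costs $\varepsilon$ in cash.
* $\bar v^\varepsilon=\sup_\alpha E[U(X_T)-\varepsilon\,\#\alpha]$.

Finally, set
$$\mathcal A_0=\partial_t+bp\,\partial_p+\tfrac12\sigma^2p^2\partial_{pp},\qquad \mathcal A=\mathcal A_0+\partial_\theta,\qquad \mathcal Mu(\xi)=\sup_{e:\,\Gamma(\xi,e)\in D}u(\Gamma(\xi,e)).$$

### 1.2 Previous results

Kharroubi and Pham [KP] showed that finitely many trades suffice to approach $v$ (Theorem 3.1), with no bound on their number. They showed that $v$ is a possibly discontinuous constrained viscosity solution of
$$\min\{-\mathcal Av,\ v-\mathcal Mv\}=0,\tag{2}$$
and that it is the minimal one (Theorem 4.1, Proposition 6.2). They proved that $v^\varepsilon$ and $\bar v^\varepsilon$ converge pointwise to $v$, with no rate (Theorem 5.1, Proposition 6.1). They obtained uniqueness only for $\varepsilon>0$, and their Remark 4.1 explains the obstruction at $\varepsilon=0$. Guilbaud, Mnif and Pham [GMP] noted the same obstruction and gave a convergent scheme for fixed $\varepsilon>0$. To my knowledge these are the best results for this model.

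There are related results in models without a lag. Junca [J] recovers uniqueness at zero fee, for permanent impact, by passing to a singular control equation. Ma, Song, Xu and Zhang [MSXZ] use $N$-trade approximations for concave costs. The order $\sqrt\varepsilon$ appears for fixed fees in the otherwise frictionless Merton problem [AMS].

### 1.3 New results

Define
$$R(y,\theta)=\max_{0\le s\le y}sf(-s,\theta),\qquad G=U(x+pR(y,\theta)),$$
so that $v(T,\cdot)=G$. For $z>0$ define
$$H(z)=\limsup_{\theta\downarrow0,\ z'\to z}\ \frac1\theta\sup_{|e|\le1}e\,(z'-f(e,\theta))\in[0,\infty].$$
If $f(e,\theta)=F(e/\theta)$, then $H(z)=\sup_r r(z-F(r))$, the Hamiltonian of continuous trading.

Below, test functions $\varphi$ are $C^2$ and extrema are relative to $D$. Sub- and supersolutions are bounded in absolute value by $C(1+x+py)$.

A *subsolution* is an upper semicontinuous $u$ with $u(T,\cdot)\le G$ and the following property. At each local maximum of $u-\varphi$ with $t<T$:

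* if $\theta>0$, then $\mathcal A\varphi\ge0$ or $u\le\mathcal Mu$;
* if $\theta=0$ and $\varphi_x,\varphi_y>0$, then
$$\mathcal A_0\varphi+\max\Big\{\varphi_\theta,\ p\varphi_x\,H\Big(\frac{\varphi_y}{p\varphi_x}\Big)\Big\}\ge0.\tag{B}$$

A *supersolution* is a lower semicontinuous $V$ that satisfies three conditions on $D^\circ=D\cap\{x,y>0\}$: $V(T,\cdot)\ge G$; $V\ge\mathcal MV$; and $\mathcal A\varphi\le0$ at each local minimum of $V-\varphi$ with $t<T$.

The new ingredient is (B). At $\theta=0$ the subsolution inequality for (2) is vacuous, because $\Gamma(\xi,0)=\xi$.

**Theorem 1 (uniqueness).** The function $v$ is continuous on $D$ and is both a subsolution and a supersolution. Every subsolution satisfies $u\le v$ on $D$, and every supersolution satisfies $V\ge v$ on $D^\circ$. In particular, $v$ is the unique continuous solution.

The rates require one more assumption:

* **(C)** $f(e,\theta)=F(e/\theta)$ for $\theta>0$. The function $rF(r)$ attains a negative global minimum at some $-r_*<0$ and is convex on $[-r_*,\infty)$.

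Put $k=F(-r_*)\in(0,1)$. Differentiation shows that (1) satisfies (C) for all $\lambda,\beta$, with $r_*=(\lambda\beta)^{-1/\beta}$ and $k=\kappa_be^{-1/\beta}$. Define
$$m=\min\{y,\ r_*(T-t+\theta)\},\qquad w=x+pm.$$
If $w=0$, then $v(\xi)=0$.

**Theorem 2 (rates).** Assume (C) and let $1\le q<\infty$. For every admissible $\alpha$ and every $N\ge1$, there is an admissible $\alpha'$ from the same state with $\#\alpha'\le N$ and
$$X'_T\ge(1-\Delta)X_T\ \text{ a.s.},\qquad 0\le\Delta\le1,\qquad\|\Delta\|_q\le C_q/N.\tag{3}$$
Moreover, at every state with $w>0$,
$$0\le v-v_N\le\frac CN\,v,\qquad 0\le v-v^\varepsilon\le C\sqrt{\frac\varepsilon w}\;v,\qquad 0\le v-\bar v^\varepsilon\le C\sqrt{\varepsilon v}.\tag{4}$$
The constants depend only on $b,\sigma,T,\kappa_a,\kappa_b,k$, and $C_q$ also on $q$.

**Theorem 3 (sharpness).** Assume (C) and $b<0$, and let $U$ be strictly increasing. Let $t=\theta=0$ and $y\ge r_*T$. There is $c_0>0$ such that, for all $N$ and all small $\varepsilon$,
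$$v-v_N\ge c_0/N,\qquad v-v^\varepsilon\ge c_0\sqrt\varepsilon,\qquad v-\bar v^\varepsilon\ge c_0\sqrt\varepsilon.$$
No strategy is optimal, even if infinite sequences of trades are allowed.

## 2. Continuity and dynamic programming

### 2.1 Basic estimates

Let $P^*$ and $P_*$ be the maximum and minimum of $P$ on $[t,T]$. The ratio $\Xi=P^*/P_*$ has moments of all orders.

Suppose $Z\ge0$ has finitely many jumps, all nonpositive, and satisfies $dZ=\pi Z\,dP/P$ between them, with $\pi\in[0,1]$. Comparison with the stochastic exponential of $\int\pi\,dP/P$ gives
$$\|\sup Z\|_q\le C_qZ_{t-}.\tag{5}$$
With $\kappa=\min(1-\kappa_b,\,1-1/\kappa_a)$, condition (F1) gives
$$c(e,\theta)-e\ge\kappa\max(|e|,|c(e,\theta)|).\tag{6}$$
The wealth $L=X+PY$ jumps by $-P_n(c_n-e_n)$, so (5) applies to it. Also $\sum P_n(c_n-e_n)\le x+py+\int Y\,dP$. The Burkholder–Davis–Gundy inequality therefore yields
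$$\|\sup L\|_q+\Big\|\sum_nP_n(|e_n|+|c_n|)\Big\|_q\le C_q(x+py).\tag{7}$$
These estimates also hold conditionally from any stopping time. In particular, $0\le v\le C(1+x+py)$.

By (F2), for each $\eta>0$ there is $K$ such that, for all sufficiently small $\theta$,
$$sf(-s,\theta)\le\eta s+K\theta\qquad(s\ge0).\tag{8}$$
Since $c$ is continuous on $\{\theta>0\}$, it follows that $R$ is continuous on $\mathbb R_+^2$.

**Lemma 4 (tracking).** Let $\alpha$ be admissible from $\xi$. A second trader starts from $(t,x',y',p,\theta)\in D$ and copies $\alpha$, cutting each order towards zero just enough to remain admissible. Then
$$EU(X_T)-EU(X'_T)\le U\big(C[(x-x')^++p(y-y')^+]\big).$$

*Proof.* We show that the deficit $Z=(X-X')^++P(Y-Y')^+$ does not increase at trades. An uncut order leaves it unchanged.

If a purchase $e$ is cut to $e'$, then $X'=0$ afterwards. So $(X-X')^+$ falls by $P(c(e,\theta_n)-c(e',\theta_n))\ge P(e-e')$, while $(Y-Y')^+$ rises by at most $e-e'$.

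If a sale of $s$ shares is cut to $s'$, then $Y'=0$ afterwards. So $(Y-Y')^+$ falls by $s-s'$, while $(X-X')^+$ rises by at most $P(s-s')$.

Thus (5) applies to $Z$. Conclude by $U(X_T)-U(X'_T)\le U(Z_T)$ and Jensen's inequality. ∎

### 2.2 Continuity

For now, restrict to strategies adapted to the increments of $W$ after $t$. Section 2.3 shows that this does not change $v$. Then $v$ depends on time only through $T-t$, so it is defined for all $t\le T$.

The function $v$ is nonincreasing in $t$, nondecreasing in $x$ and $y$, and satisfies $v\ge\mathcal Mv$. Scaling and concavity give, for $a\ge1$,
$$v(t,x,y,p,\theta)\le v(t,ax,y,ap,\theta)\le a\,v(t,x,y,p,\theta).\tag{9}$$
By (9) and Lemma 4, $v$ is continuous in $(x,y,p)$, locally uniformly in all variables.

Next we prove the waiting inequality
$$v(t,x,y,p,\theta)\ge E\,v(s,x,y,P_s,\theta+s-t),\qquad t\le s\le T.\tag{W}$$
Fix $a>1$ and wait until $s$. On $\{a^{j-1}<P_s\le a^j\}$, use a nearly optimal strategy for the initial price $a^j$. The actual cash is always at least $1/a$ times the cash this strategy would produce from price $a^j$. The pasted strategy is therefore admissible, and (W) follows from Fatou's lemma as $a\downarrow1$.

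*Continuity in $t$.* Take a strategy with horizon $T+h$. Follow it through time $T$, then make the best final sale, which yields $P_TR(Y_T,\Theta_T)$. Call the resulting cash $X'_T$.

The first original trade after $T$ has lag in $[\Theta_T,\Theta_T+h]$. The later ones have total lag at most $h$. Put
$$\bar P=\max_{[T,T+h]}P,\qquad \omega_h=\sup_{0\le a\le h}|R(Y_T,\Theta_T+a)-R(Y_T,\Theta_T)|\le Y_T.$$
For small $h$, (8) gives
$$(X_{T+h}-X'_T)^+\le(\bar P-P_T)Y_T+\bar P\Big(\omega_h+\eta\sum|e_n|+Kh\Big).$$
By (7) and the continuity of $R$, the expectation is at most $C\eta+o(1)$ as $h\to0$. This is uniform in the strategy and locally uniform in $\xi$. Jensen's inequality, used as in Lemma 4, gives continuity in $t$, locally uniformly in all variables.

*Continuity in $\theta$ at $0$.* Write $\zeta=(x,y,p)$. A null trade gives $v(t,\zeta,h)\ge v(t,\zeta,0)$. Conversely, (W) and the continuity already proved give
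$$v(t,\zeta,h)\le v(t-h,\zeta,0)+o(1)=v(t,\zeta,0)+o(1).$$

*Continuity at $\theta>0$.* Let two traders have initial lags $\theta',\theta''$ near $\theta$ and otherwise equal states. Let the second track the first. Only the lags $a',a''$ of their first trades differ, and these lie in a compact subset of $(0,\infty)$. Also $e_1\in[-y,x/P_*]$. The computation in Lemma 4 bounds the deficit after this trade by
$$\min\{x+yP^*,\ P^*|c(e_1,a')-c(e_1,a'')|\}.$$
By dominated convergence, its expectation tends to $0$ as $\theta',\theta''\to\theta$, uniformly in the strategy. Now apply Lemma 4 from time $\tau_1$.

Hence $v$ is jointly continuous.

### 2.3 Dynamic programming

**Lemma 5.** Let $O$ be $D$ or $D^\circ$. Let $V\ge0$ be lower semicontinuous and satisfy (W) on $O$. Suppose $V(\xi)\ge V(\Gamma(\xi,e))$ whenever both points lie in $O$. If a strategy keeps the state in $O$ and $\rho\in[t,T]$ is a stopping time, then
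$$EV(\xi_T)\le EV(\xi_\rho)\le V(\xi).$$

*Proof.* Start the uncontrolled process at any stopping time. By (W) and the strong Markov property, $V$ along this process is a supermartingale on each finite time grid. Approximating stopping times from above gives optional sampling, by lower semicontinuity and Fatou's lemma. Trades do not increase $V$. Chain these inequalities over the first $n$ trades and let $n\to\infty$, using Fatou's lemma again. ∎

The lemma applies to strategies in the full filtration. Taking $V=v$ gives
$$EU(X_T)\le E\,v(\xi_\rho)\le v(\xi).\tag{10}$$
In particular, the restriction made in Section 2.2 did not change $v$.

## 3. Proof of Theorem 1

For upper semicontinuous $u$, the function $\mathcal Mu$ is upper semicontinuous on $\{\theta>0\}$, and its supremum is attained there. Indeed, the feasible orders form a subset of $[-y,x/p]$ with closed graph.

We also use
$$\chi=e^{K(T-t)}\big[(1+x+py)^2+p+1/p+\theta\big],$$
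with $K$ so large that $\mathcal A\chi\le-1$. Its sublevel sets in $D$ are compact, and $\mathcal M\chi\le\chi-\theta$ by (6).

### 3.1 The value function is a solution

The supersolution property follows from $v\ge\mathcal Mv$, from (10) with no trading, and from Itô's formula.

Suppose the subsolution property fails at $\bar\xi$ for a test function $\varphi$. We may assume that $v(\bar\xi)=\varphi(\bar\xi)$ and $v\le\varphi-|\xi-\bar\xi|^4$ near $\bar\xi$. After possibly modifying $\varphi$, we will find a relatively open ball $B$ about $\bar\xi$, of radius $r<T-\bar t$, and $\gamma\in(0,r^4]$ such that:

1. $\mathcal A\varphi\le0$ on $\bar B$;
2. a trade from $\bar B$ landing in $B$ does not increase $\varphi$;
3. a trade from $\xi\in\bar B$ landing at $\xi'\notin B$ satisfies $v(\xi')\le\varphi(\xi)-\gamma$.

These give a contradiction. Take any strategy from $\bar\xi$ with positive lags, and let $\rho$ be its exit time from $B$. Itô's formula gives $E\varphi(\xi_{\rho-})\le\varphi(\bar\xi)$, while $v(\xi_\rho)\le\varphi(\xi_{\rho-})-\gamma$. Then (10) yields $v(\bar\xi)\le v(\bar\xi)-\gamma$.

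*Case $\bar\theta>0$.* Here $\mathcal A\varphi<0$ and $\mathcal Mv<v$ at $\bar\xi$. For small $r<\bar\theta$, every trade leaves $B$. Properties 1–3 follow from the upper semicontinuity of $\mathcal Mv$.

*Case $\bar\theta=0$.* Here $\varphi_x,\varphi_y>0$ at $\bar\xi$, and we can choose a number $a$ such that, at $\bar\xi$,
$$\max\{\varphi_\theta,\ p\varphi_xH(\varphi_y/(p\varphi_x))\}<a<-\mathcal A_0\varphi.$$
Replace $\varphi$ by the locally larger function $\varphi(t,x,y,p,0)+a\theta$. Property 1 then holds for small $r$.

Call a trade *small* if $|e|\le\epsilon$ and $p|c(e,\theta)|\le\epsilon$. By the mean value theorem,
$$\varphi(\Gamma(\xi,e))-\varphi(\xi)=pq_x\,e\Big(\frac{q_y}{pq_x}-f(e,\theta)\Big)-a\theta,$$
where $(q_x,q_y)$ is the value of $(\varphi_x,\varphi_y)$ at an intermediate point. By the definition of $H$, this is nonpositive for small trades once $\epsilon$ and $r$ are small. This gives properties 2 and 3 for small trades.

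Fix such an $\epsilon$ and let $r\to0$. By (F2) and (8), feasible purchases from $\bar B$ have size $o(1)$, and feasible sales have proceeds $o(1)$. A trade that is not small therefore lands outside $B$, at a point where either
$$x'\le\bar x-\epsilon/2,\ \ y'\le\bar y+o(1),\qquad\text{or}\qquad y'\le\bar y-\epsilon/2,\ \ x'\le\bar x+o(1).$$
In the first case, monotonicity and continuity of $v$ give
$$v(\xi')\le\varphi(\bar t,\bar x-\epsilon/2,\bar y,\bar p,0)+o(1).$$
Since $\varphi_x>0$, this is below $\varphi(\xi)$ by a fixed amount. The second case is the same, using $\varphi_y>0$. This proves property 3.

### 3.2 Supersolutions dominate $v$

Let $V$ be a supersolution and fix $s\le T$. Let $g\le V(s,\cdot)$ be smooth, with compact support in $\{x,y,p>0,\ \theta\ge0\}$. The function $\varphi(\xi)=Eg(x,y,P_s,\theta+s-t)$ is bounded and smooth, and $\mathcal A\varphi=0$.

For $\eta>0$, the function $V-\varphi+\eta(\chi+1/x+1/y)$ attains its minimum on $D^\circ\cap\{t\le s\}$. Since $\mathcal A\chi<0$, the supersolution property forces the minimum to occur at $t=s$. Letting $\eta\to0$ gives $V\ge\varphi$.

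Taking $s=T$ and $g=0$ shows that $V\ge0$ on $D^\circ$. Letting $g$ increase to $V(s,\cdot)$ then gives (W) on $D^\circ$.

A strategy admissible from holdings $(x-a,y-a)$, with $a>0$, stays in $D^\circ$ when started from $(x,y)$. Lemma 5 gives $V(\xi)\ge v(t,x-a,y-a,p,\theta)$. Let $a\downarrow0$.

### 3.3 Subsolutions lie below $v$

We smooth $v$ using the symmetries of the problem. Smoothing supersolutions by convolution is an idea used by Krylov [K] and Barles–Jakobsen [BJ].

Let $\varrho$ be a smooth probability density with compact support in $(\delta,2\delta)^4$, and set
$$\psi(\xi)=\int v\big(t-a_1,\ e^{a_2}(x+a_3),\ y+a_4,\ e^{a_2}p,\ \theta\big)\varrho(a)\,da.$$
This is defined for $x,y>-\delta$. Take the first four arguments of $v$ as integration variables. This shows that $\psi$ is smooth in $(t,x,y,p)$, with derivatives continuous in all five variables.

On $D$ we have $\psi\ge v$, and $\psi\to v$ as $\delta\to0$. Each integrand satisfies (W), so $\psi$ does too. For the same reason,
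$$\psi(\xi)\ge\psi(\Gamma(\xi,e))\quad\text{whenever both points have }x,y>-\delta.\tag{11}$$

Let $t<T$. In (W) with $s=t+h$, bound $\psi\ge0$ from below by multiplying it by a cutoff in the price. Itô's formula, with the last argument frozen at $\theta+h$, gives
$$\psi(\xi)\ge\psi(t,x,y,p,\theta+h)+h\,\mathcal A_0\psi(\xi)+o(h).$$
Hence, for $\eta>0$, the upper right Dini derivative in $\theta$ of $\Psi=\psi+\eta\chi$ satisfies
$$D_\theta^+\Psi\le-\mathcal A_0\Psi-\eta.\tag{12}$$

Let $u$ be a subsolution. It suffices to prove $u\le\Psi$ and then let $\eta,\delta\to0$. If this inequality fails, $u-\Psi$ has a positive maximum at some $\bar\xi$, necessarily with $\bar t<T$. Put
$$a=-\mathcal A_0\Psi(\bar\xi)-\eta/2,\qquad\varphi(\xi)=\Psi(t,x,y,p,\bar\theta)+a(\theta-\bar\theta).$$
Then $\varphi$ is smooth and $\mathcal A\varphi(\bar\xi)=-\eta/2$. By (12), $\Psi\le\varphi$ near $\bar\xi$ on $\{\theta\ge\bar\theta\}$. So $u-\varphi$ has a local maximum at $\bar\xi$ relative to that set.

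*Case $\bar\theta>0$.* Since $\mathcal M\Psi(\bar\xi)\le\Psi(\bar\xi)-\eta\bar\theta$, maximality gives $u(\bar\xi)>\mathcal Mu(\bar\xi)$. Let $\xi_j$ maximize
$$u-\varphi-|\xi-\bar\xi|^4-j\big((\bar\theta-\theta)^+\big)^3$$
on a small closed ball in $D$. Every limit point of $(\xi_j)$ has $\theta\ge\bar\theta$. It follows that $\xi_j\to\bar\xi$ and $u(\xi_j)\to u(\bar\xi)$.

The operator $\mathcal A$ applied to $((\bar\theta-\theta)^+)^3$ is nonpositive. So for large $j$ the subsolution property forces $u(\xi_j)\le\mathcal Mu(\xi_j)$. In the limit, $u(\bar\xi)\le\mathcal Mu(\bar\xi)$, a contradiction.

*Case $\bar\theta=0$.* Now $\varphi$ is a valid test function. We have $\varphi_x,\varphi_y>0$, because $\psi$ is nondecreasing in $x,y$ and $\chi_x,\chi_y>0$. Evaluate all derivatives at $\bar\xi$, and put $z=\varphi_y/(\bar p\varphi_x)$. Choose $\theta_j\downarrow0$, $z_j\to z$ and $|e_j|\le1$ with
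$$0\le e_j\big(z_j-f(e_j,\theta_j)\big)/\theta_j\to H(z).$$
Nonnegativity and (F2) imply $e_j\to0$ and $|c(e_j,\theta_j)|\le C|e_j|$.

Let $\xi_j=(\bar t,\bar x,\bar y,\bar p,\theta_j)$. For large $j$, (11) applies to the order $e_j$ at $\xi_j$, even if $\bar x=0$ or $\bar y=0$. By (6), this order lowers $\chi$ by at least $\kappa\bar p|e_j|$. Therefore
$$\Psi(\Gamma(\xi_j,e_j))+\eta\kappa\bar p|e_j|\le\Psi(\xi_j)\le\Psi(\bar\xi)+a\theta_j.$$
On the other hand, Taylor's formula gives
$$\Psi(\Gamma(\xi_j,e_j))=\Psi(\bar\xi)+\bar p\varphi_x\,e_j\big(z_j-f(e_j,\theta_j)\big)+o(|e_j|).$$
The term $\eta\kappa\bar p|e_j|$ absorbs the error, so $\bar p\varphi_xH(z)\le a=\varphi_\theta$. Condition (B) now says $\mathcal A\varphi(\bar\xi)\ge0$, a contradiction. ∎

## 4. Proof of Theorem 2

Assume (C). We may assume $w>0$ and $T-t+\theta>0$, since otherwise the claims are trivial.

On the cone $\{\theta>0,\ e\ge-r_*\theta\}$, the function $c$ is convex and positively homogeneous. It is therefore subadditive there, and nonincreasing in $\theta$. Convexity also gives
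$$c(-s,\theta)\le-ks\qquad(0\le s\le r_*\theta).$$

Call a strategy *efficient* if every $(e_n,\theta_n)$ lies in this cone and its last trade is at $T$. Replacing $e_n$ by $\max(e_n,-r_*\theta_n)$ lowers neither cash nor shares, and a null trade can be added at $T$. So it suffices to approximate efficient strategies.

For such strategies,
$$\Big\|\sum P_n|c_n|\Big\|_q\le C_qw.\tag{13}$$
If $m=y$, this is (7). Otherwise, sales yield at most $mP^*$ in total, so purchases cost at most $x+mP^*$.

Selling $m$ shares at $T$ gives $v\ge U(w)\,E\min(1,kP_T/p)$. Since $U(X_T)\le U(w)\max(1,X_T/w)$, (13) implies
$$\|U(X_T)\|_2\le CU(w)\le C'v.\tag{14}$$

We will merge consecutive trades and absorb the resulting price errors with a small amount of extra cash. The next lemma shows how to do without that extra cash, even when $x=0$.

### 4.1 Removing extra cash

**Lemma 6.** Let $\delta>0$, and let $\alpha$ be efficient and admissible from $(t,x+\delta,y,p,\theta)$. There is an efficient $\alpha'$, admissible from $\xi$ and with the same trading times, and there is a nonincreasing adapted sequence $\lambda_n\in[0,1]$, such that:

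* $1-\lambda_n\le8\,\Xi\,\delta/(kw)$;
* for each $n$, either $X'_n\ge\lambda_nX_n$ or $e'_1,\dots,e'_n\le0$;
* at the last trade, $X'_n\ge\lambda_nX_n$.

*Proof.* If $x\ge w/2$, multiply every order by $\lambda_n=x/(x+\delta)$.

Suppose instead that $pm>w/2$. Put $u_n=\theta_1+\dots+\theta_n$ and $\ell=m/(2r_*)$. Let $\nu$ be the first index with $u_\nu\ge\ell$. It exists because the lags sum to $T-t+\theta$. Efficiency gives $Y_{n-1}\ge m/2$ for $n\le\nu$. Define $\mu_0=0$ and
$$s_n=\frac{r_*}2(u_n\wedge\ell-u_{n-1}\wedge\ell),\qquad \mu_n=\min\Big\{1,\frac{4\delta}{km\min_{1\le i\le n\wedge\nu}P_i}\Big\},\qquad\lambda_n=1-\mu_n.$$
Then $\sum s_n=m/4$, and the stated bound on $1-\lambda_n$ holds.

Cancel the purchases with index at most $\nu$, in order, until the cancelled expenditure reaches $\delta$. The last cancellation may be partial. Let $a_n\in[0,1]$ be the cancelled fraction of trade $n$, so the cancelled expenditure is $\sum a_nP_nc_n\le\delta$. Set
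$$e'_n=\lambda_n(1-a_n)e_n-\mu_ns_n.$$
This order lies in the cone. By convexity,
$$c(e'_n,\theta_n)\le\lambda_n(1-a_n)c_n-k\mu_ns_n.$$
We will use the summation by parts formula
$$Z_0+\sum_{i\le n}\lambda_i(Z_i-Z_{i-1})=\lambda_nZ_n+\sum_{i\le n\wedge\nu}(\mu_i-\mu_{i-1})Z_{i-1}.\tag{15}$$

*Shares.* If $i\le n\wedge\nu$ and $\lambda_i>0$, then $1/P_i\le\mu_nkm/(4\delta)$. Since $e_i\le c_i$, we get $\sum_{i\le n}\lambda_ia_ie_i\le\mu_nm/4$. By (15),
$$Y'_n\ge\lambda_nY_n+\mu_nm/2-\mu_nm/4-\mu_nm/4\ge0.$$

*Cash.* Put $\tilde X_n=x-\sum_{i\le n}(1-a_i)P_ic_i$, so that $\tilde X_n\ge X_n-\delta$. For $n\le\nu$ there are two possibilities. Either the cancelled expenditure has reached $\delta$, and $\tilde X_n=X_n$. Or all purchases so far have been cancelled, and then $\tilde X_n\ge x$ and $e'_1,\dots,e'_n\le0$. In both cases $\tilde X_n\ge0$. So (15) gives, for every $n$,
$$X'_n\ge\lambda_n\tilde X_n+k\sum_{i\le n}\mu_iP_is_i.$$
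This proves the claims for $n<\nu$, and also for $n\ge\nu$ when $\mu_\nu=1$. If $n\ge\nu$ and $\mu_\nu<1$, then $\mu_iP_i\ge4\delta/(km)$ for $i\le\nu$. The last term is then at least $\delta$, so $X'_n\ge\lambda_nX_n$. ∎

### 4.2 Merging trades

**Lemma 7.** For each $\pi\in(0,1)$ there is $K\ge1$, depending only on $\pi$ and the parameters listed in Theorem 2, with the following property. For each $N\ge1$ and each efficient admissible $\alpha$, there is an efficient admissible $\alpha'$ from the same state with
$$\mathbb P(\#\alpha'>N)\le\pi,\qquad X'_T\ge(1-K\,\Xi^2/N)X_T.$$

*Proof.* Let $M\ge32$ be a constant to be chosen, and take $K\ge M$. If $N\le M$, a null trade at $T$ suffices. Otherwise put
$$\eta=M/N,\qquad\delta=M\eta w,\qquad J=\lceil\log_2(1/\eta)\rceil.$$
We first construct a strategy $\alpha^\circ$ with initial cash $x+\delta$. The constants $C$ below do not depend on $M$.

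**Step 1: blocks.** Let $j_n$ be the largest $j\in\{1,\dots,J\}$ with $\min_{1\le i\le n}L_i\le4^{-j}w$. Put $j_n=0$ if there is none, and $j_0=0$. Divide the trades of $\alpha$ into consecutive blocks. Trade $n$ closes the current block if at least one of the following holds:

* $j_n>j_{n-1}$;
* the sum of $|c_i|$ over the block, including trade $n$, exceeds $\eta2^{-j_n}w/p$;
* $\tau_n=T$.

Let $n_j$ be the first index with $j_n\ge j$, so that $n_0=0$. Then
$$\Big\|\sum_{i>n_j}P_i|c_i|\Big\|_2\le C4^{-j}w.$$
For $j=0$ this is (13). For $j\ge1$ it is (7) applied from $\tau_{n_j}$, the sum being empty if level $j$ is never reached. Since $p/P_i\le\Xi$, the Cauchy–Schwarz inequality bounds the expected number of blocks by
$$J+1+\sum_{j=0}^J\frac{2^j}{\eta w}\,C4^{-j}w\le\frac C\eta.$$
So there are more than $N$ blocks with probability at most $C/M$.

**Step 2: merged execution.** Let $A_s$ be the sum of the $c_i$ over trades made by time $s$ whose block is still open. Thus $|A_s|\le\eta w/p$. Define
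$$B_s=\delta-\int_t^sA_u\,dP_u,\qquad\rho=\inf\{s\in[t,T]:B_s\le\delta/2\ \text{ or }\ P_s\ge Mp/4\},$$
with $\inf\emptyset=\infty$. Since $E\sup_s|B_s-\delta|\le C\eta w$, we have $\mathbb P(\rho\le T)\le C/M$.

Before $\rho$, the strategy $\alpha^\circ$ trades only when a block closes. It then executes the sum of the orders in the block, and its lag is the sum of their lags.

The quantity $X+B+AP$ starts at $x+\delta$ and changes only when a block closes. At that moment it falls by $P\sum_{\text{block}}c_i$, which by subadditivity is at least the cost of the merged order. Hence
$$X_s^\circ\ge X_s+B_s+A_sP_s\ge X_s+\delta/4\qquad(s<\rho).\tag{16}$$
Also $Y^\circ=Y$ at each closing time. If $\rho=\infty$, the construction is complete and $X_T^\circ\ge X_T$.

**Step 3: the case $\rho\le T$.** Let $n+1$ be the first index with $\tau_{n+1}\ge\rho$. Let $Q$ and $A$ be the sums of $e_i$ and of $c_i$ over the block still open after trade $n$. By (6), $Q\le A$. Just before $\tau_{n+1}$, the strategy $\alpha^\circ$ holds $Y_n-Q\ge0$ shares and at least $X_n+\delta/4$ in cash.

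Put $z=A^+P_{n+1}$ and
$$d=\begin{cases}0,&z\le\delta/4,\\ \min\{1,\ z/\max(X_n,P_{n+1}Y_n)\},&z>\delta/4.\end{cases}$$
Let $\iota=1$ if $d=0$ or $z=dX_n$, and let $\iota=0$ otherwise. In the latter case, $d=1$ or $A=dY_n$. In all cases,
$$X_n+\delta/4-\iota AP_{n+1}\ge(1-d)X_n,\qquad Y_n-(1-\iota)Q\ge(1-d)Y_n.$$

At $\tau_{n+1}$, let $\alpha^\circ$ place the single order $\iota Q+(1-d)e_{n+1}$. At each later $\tau_i$, let it place $(1-d)e_i$. By subadditivity and convexity, $(X^\circ,Y^\circ)\ge(1-d)(X,Y)$ from $\tau_{n+1}$ on. So $\alpha^\circ$ is efficient and admissible.

We claim that $d\le\eta\,\Xi^2$. Suppose $d>0$ and write $j=j_n$. Since $A\le\eta2^{-j}w/p$,
$$1<4z/\delta\le4\cdot2^{-j}\,\Xi/M.\tag{17}$$
If $j=J$, the right side is at most $\eta\,\Xi$, and the claim follows from $d\le1$. If $j<J$, then $L_n>4^{-j-1}w$, so
$$d\le\frac{2AP_{n+1}}{X_n+P_{n+1}Y_n}\le\frac{2AP^*}{X_n+P^*Y_n}\le\frac{2AP^*}{L_n}\le8\eta\,2^j\,\Xi.$$
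Multiplying by (17) gives $d\le32\eta\,\Xi^2/M\le\eta\,\Xi^2$.

**Step 4: conclusion.** We have shown that $X_T^\circ\ge(1-\eta\,\Xi^2)X_T$ and $\mathbb P(\#\alpha^\circ>N)\le C/M$. Choose $M$ so that $C/M\le\pi$, and apply Lemma 6 to $\alpha^\circ$. This proves the lemma with $K=M+8M^2/k$. ∎

These constructions are explicit and measurable in the initial state. Lemma 7 therefore also holds conditionally from a stopping time, with the same $K$.

### 4.3 A deterministic bound on the number of trades

Take $\pi=2^{-4q}$ and $N_j=\lfloor2^{-j}N\rfloor$ for $j\ge1$. We proceed in stages, starting from $\alpha$.

At stage $j$, stop trading if $N_j=0$. Otherwise, apply Lemma 7 with $N_j$ to the remainder of the current strategy, and follow the result for at most $N_j$ trades. If it has not finished, begin stage $j+1$ from the state after those trades.

This uses at most $\sum N_j\le N-1$ trades. Add a null trade at $T$ if necessary, so that the final strategy $\alpha'$ is efficient.

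Let $E_j$ be the event that stage $j$ begins. Then $\mathbb P(E_j)\le\pi^{j-1}$, and $X'_T\ge(1-\Delta)X_T$ with
$$\Delta=\min\Big\{1,\ \frac{K\,\Xi^2}N\sum_{j\ge1}2^{j+1}1_{E_j}\Big\}.$$
This also covers a stage with $N_j=0$, where $\Delta=1$. By Hölder's inequality, $\|\Xi^21_{E_j}\|_q\le C_q4^{-j}$. This proves (3).

Concavity gives $U(X'_T)\ge(1-\Delta)U(X_T)$. By (14),
$$EU(X_T)-EU(X'_T)\le\|\Delta\|_2\|U(X_T)\|_2\le Cv/N.\tag{18}$$
This is the first bound in (4).

### 4.4 Fees

For the utility penalty, we have $v-\bar v^\varepsilon\le Cv/N+\varepsilon N$. If $\varepsilon\le v$, take $N=\lceil\sqrt{v/\varepsilon}\,\rceil$. If $\varepsilon>v$, use $\bar v^\varepsilon\ge0$.

For the cash fee, let $\alpha$ be efficient and admissible from $\xi$, with at most $N$ trades. Put $\delta=2N\varepsilon$. Regard $\alpha$ as starting with cash $x+\delta$, so that its cash is $X_n+\delta$, and apply Lemma 6. Modify the resulting $\alpha'$ in two ways:

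* omit each order $e'_n\le0$ whose proceeds are at most $\varepsilon$;
* stop trading as soon as $\lambda_n<1/2$.

Omissions increase share holdings and later lags. So until trading stops, the cash after fees satisfies $X''_n\ge X'_n-n\varepsilon$.

If $e'_1,\dots,e'_n\le0$, every executed order has paid its own fee, and $X''_n\ge x$. Under the other alternative of Lemma 6,
$$X''_n\ge\lambda_n(X_n+\delta)-N\varepsilon\ge\lambda_nX_n.$$
The modified strategy is thus admissible with fees, and
$$X''_T\ge\big(1-16\,\Xi\,\delta/(kw)\big)X_T.$$
If trading was stopped early, the factor on the right is negative, so the inequality still holds.

Combining this with (14) and (18) gives
$$v-v^\varepsilon\le Cv\,(1/N+N\varepsilon/w).$$
If $\varepsilon\le w$, take $N=\lceil\sqrt{w/\varepsilon}\,\rceil$. If $\varepsilon>w$, use $v^\varepsilon\ge0$. ∎

## 5. Proof of Theorem 3

Put $g_*=kr_*$, and define
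$$X^*=x+g_*\int_0^TP_s\,ds,\qquad Z=U'_+(X^*)>0.$$
Since $Z\le U(1)(1+1/X^*)$, the variable $Z$ has all moments. Selling $r_*T/n$ shares at each of the times $T/n,2T/n,\dots,T$ is admissible. Letting $n\to\infty$ gives $v\ge EU(X^*)$.

For an arbitrary strategy, let $\tau(s)$ be the first trading time at or after $s$, or $T$ if there is none. Trade $n$ yields at most $g_*\theta_nP_n$. With a fee $\varepsilon\ge0$, the terminal cash therefore satisfies
$$X_T\le x+g_*\int_0^TP_{\tau(s)}\,ds-\varepsilon\,\#\alpha.\tag{19}$$

We claim that $e^{-bs}P_s\,E[Z\mid\mathcal F_s]$ is a supermartingale. Let $s<u$. By the Cameron–Martin formula, weighting by $e^{-b(u-s)}P_u/P_s$ shifts the future path of $\log P$ upwards. This raises $X^*$ and so does not raise $Z$. Hence
$$E[e^{-bu}P_uZ\mid\mathcal F_s]\le e^{-bs}P_s\,E[Z\mid\mathcal F_s],$$
as claimed.

Optional sampling gives $E[ZP_s]\ge E[ZP_{\tau(s)}e^{|b|(\tau(s)-s)}]$. Therefore
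$$E[Z(P_s-P_{\tau(s)})]\ge|b|\,E[ZP_*(\tau(s)-s)].$$
Combine this with (19) and the concavity inequality $U(X_T)\le U(X^*)+Z(X_T-X^*)$. We obtain
$$EU(X^*)-EU(X_T)\ge E\Big[Z\Big(g_*|b|P_*\int_0^T(\tau(s)-s)\,ds+\varepsilon\,\#\alpha\Big)\Big].$$
The integral is strictly positive for every finite or infinite nondecreasing sequence of trading times. Thus $v=EU(X^*)$, and the supremum is not attained.

The trading times cut $[0,T]$ into at most $\#\alpha+1$ intervals. By the Cauchy–Schwarz inequality, the integral is at least $T^2/(2(\#\alpha+1))$. Put $S=g_*|b|T^2P_*/2$. Using $a/(n+1)+\varepsilon n\ge2\sqrt{a\varepsilon}-\varepsilon$, we conclude that
$$v-v_N\ge\frac{E[ZS]}{N+1},\qquad v-v^\varepsilon\ge2\sqrt\varepsilon\,E[Z\sqrt S]-\varepsilon EZ,\qquad v-\bar v^\varepsilon\ge2\sqrt\varepsilon\,E\sqrt{ZS}-\varepsilon.\qquad∎$$

## 6. Conditions (B) and (C) cannot be dropped

**Without (B), uniqueness fails.** Suppose $U(x)\le K_0x^\gamma$ with $0<\gamma<1$, as in [KP]. For every $K\ge K_0$, the function
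$$V=Ke^{|b|(T-t)}(x+py)^\gamma$$
satisfies $V=\mathcal MV$ on $D$, $\mathcal AV\le0$ on $D^\circ$, and $V(T,\cdot)\ge G$. It vanishes at $x=y=0$. So on $D$ all these functions solve (2) with the relaxed terminal condition of [KP].

Prescribing the terminal value exactly does not help. Assume (C), $b=0$ and $U(x)=x$. For efficient strategies, the martingale property and subadditivity give
$$EX_T=x-E\Big[P_T\sum c_n\Big]\le x+pR(y,T-t+\theta).$$
Equality is attained by selling the fraction $\theta/(T-t+\theta)$ of $m$ immediately and the rest of $m$ at $T$. Hence $v=\mathcal Mv$. Every function $(1+K(T-t))v$ with $K\ge0$ then solves (2) with terminal value $G$.

**Without (C), convergence can be arbitrarily slow.** Multiply the sale prices in (1) by $1-\omega(\theta)$, where $\omega:\mathbb R_+\to[0,1)$ is continuous and increasing, with $\omega(0)=0$. Conditions (F1) and (F2) still hold. Take $b=0$, $U(x)=x$, $t=\theta=0$ and $y\ge r_*T$. Then
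$$EX_T\le x+g_*E\Big[P_T\sum\theta_n(1-\omega(\theta_n))\Big],$$
and fine uniform grids show that $v=x+g_*pT$. With at most $N$ trades, the lags shorter than $T/(2N)$ sum to at most $T/2$. Therefore
$$v-v_N\ge\tfrac12g_*pT\,\omega\big(T/(2N)\big).$$
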